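# Reconfiguring sliding squares at the cost of a minimum matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya et al. showed that any two configurations of n sliding squares can be reconfigured in place with O(Pn) moves, where P is the perimeter of the larger bounding box. We show that W + O(P²) moves suffice, still in place. Here W is the cost of a minimum matching between the two configurations in the king-move metric. The coefficient of W is exactly 1, so the algorithm is within an additive O(P²) of optimal on every instance. The term P² cannot be reduced, even if W is replaced by any constant multiple of W.

## 1. Introduction

Two cells of ℤ² are *adjacent* if they share an edge. Paths and connectivity refer to this relation. A *king path* may also take diagonal steps. A *configuration* is a connected set of n ≥ 2 occupied cells, called squares. We write X + b and X − a for adding and deleting a cell.

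A *move* takes a square a of a configuration X to an empty cell b. It requires that X − a is connected and that a and b lie in a 2×2 block in one of two ways:

- *Slide:* a and b are adjacent, and the other two cells are occupied.
- *Convex transition:* a and b are diagonal, and exactly one of the other two cells is occupied.

Moves are reversible. A sequence of moves is *in place* in a region R if at all times at most one square is outside R, and that square is adjacent to R. OPT denotes the minimum number of moves without this restriction.

### Previous results

Dumitrescu and Pach [2] proved that O(n²) moves always suffice. Akitaya et al. [1] align the lower left corners of the two bounding boxes and use O(Pn) moves, in place in the union of the boxes. They also prove that computing OPT is NP-hard, and they ask for approximation algorithms.

The best later bounds, stated for sliding cubes, depend on the coordinate sum

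$$\Sigma=\sum_{c\in C}\|c\|_1+\sum_{c\in C'}\|c\|_1 .$$

Kostitsyna et al. [4] compact a configuration with a number of moves proportional to its coordinate sum. Akitaya, Korman and Stock [5] reconfigure C into C′ with 18Σ + 120n + O(1) moves. These algorithms pass through a compact shape, so their bounds do not improve when C is close to C′. In the plane, Σ is always Ω(n^{3/2}).

In three dimensions, minimizing the number of moves is log-APX-hard [7]. Constant-factor guarantees are known in other models for scaled configurations [10, 11].

### New results

Let B and B′ be rectangles, possibly equal, with lower left cell (0,0). Let P be the larger of their perimeters and let R = B ∪ B′. Let d(a,b) be the length of a shortest king path from a to b in R. For sets X, Y ⊆ R of equal size, put

$$W(X,Y)=\min_{\pi:X\to Y\text{ bijective}}\ \sum_{a\in X}d(a,\pi(a)).$$

**Theorem 1.** Any configuration C ⊆ B can be transformed into any configuration C′ ⊆ B′ of the same size, in place in R, with at most W(C,C′) + O(P²) moves. The sequence can be computed in time polynomial in P.

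**Corollary 2.**

(a) This sequence is within O(P²) moves of the shortest in-place sequence.

(b) If B = B′ is the bounding box of C ∪ C′, it has at most OPT + O(P²) moves.

(c) If the target is specified only up to translation, OPT + O(P²) moves can be found in polynomial time, where P is the larger perimeter of the two individual bounding boxes.

**Theorem 3.** For every integer α ≥ 1 there are pairs C, C′ with a common bounding box of arbitrarily large perimeter P such that OPT ≥ αW(C,C′) + Ω(P²/α).

To compare with earlier work, let B and B′ be the aligned bounding boxes. Then W ≤ Σ ≤ 2Pn. Also P² = O(Σ), since a configuration meets every row and column of its bounding box. So Theorem 1 implies the O(Σ) bound in the plane, and it implies the O(Pn) theorem of [1] with the same in-place guarantee.

The gain can be a factor of √n. If n = Θ(P²), the earlier bounds are Θ(n^{3/2}), while ours is W + O(n). In the setting of Corollary 2(b), the approximation ratio tends to 1 whenever W/P² → ∞. We do not obtain a constant ratio when W = o(P²), and our hidden constants are large.

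### Outline and credit

Sections 3 and 4 construct a connected transport plan of length W + O(P²). Sections 5 and 6 execute it with a constant-factor loss. Section 7 uses that weaker result to round both configurations to a coarse grid, where the plan can be executed without the loss.

Helper squares appear in [5, 8], and gathering, sweeping and scaling appear in [1, 3, 6]. Lemma 6 adapts LocateAndFree from [3]. The rematching step in Section 4 is the standard exchange argument for unlabeled tokens (compare [9]).

## 2. Preliminaries

A *staircase* is a finite subset of ℕ² that is closed under decreasing coordinates. The region B ∪ B′ is a staircase inside [0,P/2)². In Sections 3 and 4, R may be any such staircase.

Two cells a, b of R are joined, through their coordinatewise minimum, by a path in R of length ‖a−b‖₁. Hence ‖a−b‖∞ ≤ d(a,b) ≤ ‖a−b‖₁ ≤ P. Note also that n ≤ |R| ≤ P².

W satisfies the triangle inequality. By shortcutting, some optimal bijection fixes all common cells, so W(X,Y) ≤ P|X∖Y|. If |X| = |X′| and |Y| = |Y′|, then

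$$W(Y,Y')\le W(X,X')+P\,(|X\triangle Y|+|X'\triangle Y'|). \tag{1}$$

To see this, keep the surviving pairs of an optimal bijection and match the other cells arbitrarily.

## 3. Connecting an arbitrary set

A *left shift* replaces a cell a of a set M ⊆ R by a cell b ∈ R∖M with bₓ ≤ aₓ. Its cost is ‖a−b‖₁. No connectivity is required.

**Lemma 4.** Left shifts of total cost O(P²) turn any M ⊆ R into a set all of whose components meet column 0.

*Proof.* Let L be a power of two with P ≤ L < 2P, and consider the dyadic subsquares of [0,L)². A square Q of side s is *heavy* if |M ∩ Q| ≥ 2s, and *light* otherwise. If the root is light, push every row to the left, at cost at most 2L². So assume it is heavy.

The *wall* of Q consists of the cells of R in the first two columns of Q. Call Q *anchored* if M ∩ Q is connected and contains the wall. We anchor a heavy square Q recursively, using shifts inside Q. If s = 2, then Q is full and there is nothing to do. Otherwise, first anchor its heavy children.

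Let Φ(Q) be s times the number of columns that meet M ∩ Q just after Q has been anchored. Let Δ(Q) be Φ(Q) minus the sum of Φ over the heavy children.

*Regular case: Q ⊆ R and all four children are heavy.* Consider the upper children, Q₁ on the left and Q₂ on the right. Let g ≤ s/2 − 2 be the number of empty columns of Q₁. Choose a rightmost cell of M ∩ Q₁, say in row y. Fill the g cells to its right in Q₁, using cells from the first column of Q₂ outside row y.

The second column of Q₂ is full, so M ∩ (Q₁ ∪ Q₂) is now connected. Treat the lower children in the same way, with gap g′. Then Q is anchored. The cost is at most s(g+g′), and Δ(Q) ≥ (s/2)(g+g′). So the cost is at most 2Δ(Q).

*Irregular case: all other squares.* Call a cell of M ∩ Q *linked* if it is connected to the wall within the union of M ∩ Q and the wall. The cells in heavy left children are linked. Perform three steps.

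1. For each heavy right child Q₂, let v be its lower left cell, which is occupied. Fill the empty cells among the s/2 cells to the left of v. Each time, use a cell farthest from v in the graph M ∩ Q₂. That set starts with at least s cells and stays connected, so it becomes linked.

2. Fewer than 4s cells are now unlinked, since they all lie in light children. While an unlinked cell a exists, go left from a to the first cell that is linked or in the wall. The cell just to its right is empty, since otherwise it would be linked. Shift a there.

3. While the wall has an empty cell, fill it with a cell of M ∩ Q at maximum graph distance from the wall. A cell outside the wall exists because |M ∩ Q| ≥ 2s. All cells stay linked.

This anchors Q with at most 7s left shifts, each of cost at most 2s. Since Δ(Q) ≥ −s², the cost is at most 2Δ(Q) + 16s².

The terms Δ(Q) telescope to at most L². It remains to sum s² over the irregular squares of the recursion. Their light children are pairwise disjoint, so squares with a light child contribute at most 4L². Every other irregular square meets R without being contained in R. Since R is a staircase, each diagonal family {Q + k(s,s) : k ∈ ℤ} contains at most one such square. These contribute at most the sum of (2L/s)s² over dyadic s ≤ L, which is at most 4L². ∎

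## 4. A connected transport plan

A *track* is a king path together with, for each diagonal step, the cell directly below the higher endpoint of that step. Its *length* is the number of king steps. With the extra cells inserted, a track is an ordinary path.

A *transfer of length ℓ* replaces Z + a by Z + b. Here Z ⊆ R is connected, a and b are distinct cells of R∖Z, and Z contains a track of length ℓ from a neighbor of a to a neighbor of b.

Suppose that every row of R has at least two cells. Let E(R) consist of the last two cells of each row.

**Proposition 5.** Let S, S′ ⊆ R be connected sets of equal size that contain E(R). There are sequences of transfers from S and from S′ to a common set S\* such that:

(a) Together they have at most 2|R| transfers, of total length at most W(S,S′) + O(P²).

(b) The cell (0,0) is never vacated.

(c) Between consecutive transfers, the current set contains a path joining the starting cells of their tracks. These paths have total length O(P²).

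*Proof.* **The common set.** Put E = E(R). Take an optimal bijection from S to S′ that fixes S ∩ S′. Let M consist of (S ∩ S′)∖E and a leftmost cell of each non-fixed pair. Both S∖E and S′∖E can be turned into M by left shifts. Their total d-lengths W₁ and W₂ satisfy W₁ + W₂ = W(S,S′).

Apply Lemma 4 to M in the staircase R∖E, obtaining M\*. Let S\* be the union of M\* + (2,0) and the first two columns of R. It is connected and has size |S|.

A *hole* of a set is a cell of R outside it. Each left shift moves one hole weakly to the right. Follow the holes of S through all the shifts and then through the translation by (2,0). Inverting this map gives a bijection μ from the holes of S\* to the holes of S with

$$\mu(e)_x\le e_x-2\quad\text{for all }e, \tag{2}$$

and with ∑ d(e,μ(e)) ≤ W₁ + O(P²).

**The sweep.** Process the holes of S\* by decreasing x, and by increasing y within a column. Start with A = S and maintain the following invariant:

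> A is connected. Its holes are the processed holes of S\*, together with the distinct cells μ(e) for unprocessed e. These cells satisfy (2).

Let e be the next hole, in column t. Then column t−1 of R is full in A, and A agrees with S\* to the right of column t.

The set Z = A − e is connected, because all its cells reach column t−1 without using e. Cells in column t do so directly. Cells farther right use a path in S\*, and cells farther left use a path in A. In both cases the path is stopped on first reaching column t−1.

Put h = μ(e) and e⁻ = e − (1,0). Take a shortest king path in R from e⁻ to h. We may assume that it stays in the bounding box of its endpoints. Indeed, clamping coordinates to that box does not lengthen it. Each clamped cell is dominated by the original cell or by an endpoint, so it lies in R.

Insert the extra cells to obtain a track, which also lies in R. Let b be its first cell outside A. The part before b is a track in Z from e⁻ to a neighbor of b. If it ends in an extra cell, count its last step as a straight step. Its length ℓ satisfies

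$$\ell+d(b,h)\le d(e^-,h)\le d(e,h)+1. \tag{3}$$

Perform the transfer from Z + e to Z + b. Since bₓ < t, we have b = μ(e′) for some unprocessed e′. If e′ ≠ e, reset μ(e′) = h. This preserves (2), because hₓ ≤ bₓ. Mark e as processed. The invariant holds again.

By the triangle inequality and (3), the sum of d(f,μ(f)) over unprocessed holes f has dropped by at least d(e,h) − d(b,h) ≥ ℓ − 1. So we reach S\* with at most |R| transfers, of total length at most W₁ + O(P²). The same argument for S′ proves (a).

Only holes of S\* are vacated, which proves (b).

For (c), let f be the hole processed after e. Between their transfers, columns fₓ−1 through eₓ−1 are full. So the two starting cells are joined by a path of length ‖e−f‖₁. In our order, these lengths sum to O(P²). ∎

## 5. Filling a prescribed cell

From now on R = B ∪ B′.

A *face* of a connected set X is a component of ℤ²∖X. The sides of the squares of X form a connected plane graph, so each face is bounded by a single closed walk. An additional square can follow this walk with at most one move per edge. It slides along straight parts, makes a convex transition at convex corners, and stays put at concave corners. All boundaries together have at most 4|X| edges.

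**Lemma 6.** Let X ⊆ B be a configuration, let Z ⊆ X be connected, and let b ∈ B∖X be adjacent to Z. Suppose that the face F containing b is adjacent to X∖Z. Then at most 8n moves, in place in B, produce a configuration in B that contains Z + b.

*Proof.* We use induction on |X∖Z| and prove two further assertions:

- Every newly occupied cell in the result is b or is adjacent to X∖Z.
- The number of moves is at most 4n plus the total boundary length of the faces adjacent to X∖Z.

Among the squares of X∖Z adjacent to F, choose v farthest from Z in the graph X. If X − v is connected, v follows the boundary of its face in X − v to b, and we are done.

Otherwise, let H be the component of X − v containing Z, and let U be the union of the other components. By the choice of v, no square of U is adjacent to F.

Any two neighbors f ∈ F and u ∈ U of v lie on opposite sides of v. If not, consider the fourth cell of their 2×2 block. If it is empty, it lies in F and is adjacent to u. If it is occupied, it lies in U and is adjacent to f. Both are impossible.

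So v has exactly one neighbor in F and exactly one in U, say to the north and south respectively. It also has a neighbor in H, say to the east. The southeast cell b′ lies in B. It is empty, since otherwise it would join U to H.

Apply induction to H + v and b′, obtaining X₁. Only cells of U have been vacated, and only cells adjacent to U have been filled. So F is still a face, with the same boundary.

We claim that X₁ − v is connected. The south neighbor of v, if present, is joined to H through b′. A west neighbor that was present in X lies in H. A new west neighbor occupies a cell that was empty and outside F. Then the northwest cell was occupied in X, and it lies in H because it is adjacent to F. This proves the claim.

Now v moves north along its east neighbor and follows the boundary of F to b. This is possible because v contributed only one edge to that boundary, so the other edges remain a contiguous boundary walk in X₁ − v. Since F is not adjacent to U, the recursive bound did not count its boundary. Both assertions follow. ∎

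The hypothesis on F holds whenever |Z| < n and Z meets each row in an interval, since then ℤ²∖Z is connected.

A *dock* of X is a horizontal run I of 100 cells such that X contains every cell within L∞-distance 2 of I. The set X∖I is connected. Let c(I) be the cell just left of I.

**Corollary 7.**

(a) C can be transformed into C′ in place with O(n(n+P)) moves.

(b) If n ≥ 520 and both sides of B are at least 104, then O(n) in-place moves turn C into a configuration in B with a dock.

*Proof.* Order the cells of a rectangle by L₁-distance from one of its occupied cells. Every prefix is connected and meets each row in an interval. So Lemma 6 fills any prefix of at most n cells with O(n) moves per cell. Applying this to a rectangle of width 104 and height 5 proves (b).

For (a), apply Lemma 6 at most P times, with Z a single cell, to reach the origin. Then fill the first n cells of B, ordered by distance from the origin. This gives a staircase Y. Similarly, C′ gives a staircase Y′ ⊆ B′.

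While Y ≠ Y′, let a maximal cell of Y∖Y′ walk along the boundary to a minimal cell of Y′∖Y. The set Y remains a staircase. There are at most n such walks, each of O(n) moves. ∎

Fix a sufficiently large absolute constant K. Corollary 7(a) proves Theorem 1 when n ≤ KP. **From now on assume n > KP.** Then all sides of B and B′ exceed K. By Corollary 7(b) we may also assume that C and C′ have docks. Creating them costs O(n) moves and changes W by O(n).

## 6. A courier

We introduce an abstract model and simulate it by moves.

A *state* is a connected set A ⊆ R with a marked cell c ∈ A, called the courier. Its *load* n − |A| must be at least 100. An operation takes the courier to an adjacent cell c′ ∈ R in one of three ways:

- *Walk:* c′ ∈ A, and A is unchanged.
- *Build:* c′ ∉ A, and c′ is added to A.
- *Take:* c′ ∈ A, and c is deleted from A. The set A − c must be connected.

The cost of an operation is the current load. Operations are reversible, at the same cost up to a constant factor.

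**Lemma 8.** Let X, X′ ⊆ R be configurations with docks I, I′. Suppose that the courier can pass from (X∖I, c(I)) to (X′∖I′, c(I′)) at cost γ. Then O(γ+1) moves inside R transform X into X′.

The load will be stored in a solid trail behind the courier. The trail advances by sending vacancies from its head to its tail. We first describe its geometry.

### Patches

Let G be the bounding box of R. The *patch* of a cell p is

$$D(p)=G\cap\bigl(p+\{(i,j): |i|,|j|\le2,\ |i|+|j|\le3\}\bigr).$$

It has at most 21 cells. Call p a *station* if its 3×3 neighborhood lies in G and D(p) ⊆ R. Every cell of a dock is a station.

Every cell (x,y) of R lies in the patch of a station. Indeed, it lies in one of B, B′ that has the full width or the full height of G, say the full width. Take p = (x′, max(y−2,1)), where x′ is the non-boundary column of G nearest to x.

Decreasing a coordinate of a station, but not below 1, gives a station. So any two stations are joined by a path of stations whose length is their L₁-distance. This length is at most 7 if their patches contain equal or adjacent cells.

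For adjacent stations p, q, rotate and translate so that p = (0,0) and q = (1,0). The *list* of (p,q) consists of those of

$$(3,0),\ (3,1),\ (3,-1),\ (2,2),\ (2,-2)$$

that lie in G, in this order. It enumerates D(q)∖D(p).

**Lemma 9.** Let b be an entry of the list of (p,q). Let X ⊆ R be a configuration that contains D(p) and all earlier entries, but not b. Then at most four moves inside R transform X into X + b − p.

*Proof.* The rectangle H = [−1,2]×[−1,1] lies in D(p), hence in X. Up to reflection, use the moves below, followed by (0,0)→(1,0).

| Case | Moves |
|---|---|
| b = (3,0), and (3,1) is occupied | (2,0)→(3,0), (1,0)→(2,0) |
| b = (3,0), and (3,1) is empty | (2,0)→(3,1), (1,0)→(2,0), (3,1)→(3,0) |
| b = (3,1) or b = (2,2) | (2,1)→b, (1,1)→(2,1), (1,0)→(1,1) |

All cells used lie in D(p) ∪ D(q) ⊆ R. The move (2,0)→(3,1) is a convex transition, and the others are slides. In the last row, the first slide runs along (2,0), (3,0) or along (1,1), (1,2).

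During (3,1)→(3,0), the stationary set is X − (1,0), which is connected. For each other move it suffices to connect the occupied neighbors of the moving square.

The stationary squares in H are always connected. Outside H, the only possible occupied neighbors are (2,2) or (3,1) when (2,1) moves, and (1,2) when (1,1) moves. These are attached to the stationary part of H through (1,2), (3,0) and (0,2), respectively. If the neighbor is present, then its attaching cell lies in the rectangle G, so it is occupied by hypothesis. ∎

### Proof of Lemma 8

We generate a walk of stations p₀, p₁, …. The *trail* T is the union of

- the patches D(pᵢ), …, D(pⱼ),
- a prefix of the list of (pⱼ, pⱼ₊₁), called the head, and
- a prefix of the list of (pᵢ, pᵢ₋₁), called the tail.

To *lengthen* T, add the next entry to the head. When the head is complete, increase j and start an empty head. To *shorten* T, delete the last entry of the tail. If the tail is empty, first increase i and take the complete new list as the tail. Each of these steps changes T by at most one cell, and T is always connected.

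We maintain that the actual configuration is A ∪ T. Whenever |A ∪ T| ≥ n, we have

$$100\le |T|\le 31+5(j-i),$$

so j − i > 7. Initially p₀, …, p₉₉ run along I from right to left, and T is the union of their patches.

**Simulating an operation.** Between operations, the head is empty and c ∈ D(pⱼ). To simulate an operation from c to c′:

1. If it is a take, delete c from A.
2. Extend the walk by at most seven steps, to a station whose patch contains c′.
3. If it is a build, add c′ to A.

Steps 1 and 3 do not change A ∪ T. Throughout step 2 the trail contains c, because j − i > 7. The cell c is in A or adjacent to A, so A ∪ T stays connected.

In step 2, lengthen T one entry b at a time. If b is occupied, no move is needed. Otherwise Y = A ∪ T now has n+1 cells. Shorten T until some cell a drops out of A ∪ T. Call this an *event*. We must transform Y − b into Y − a.

Lemma 9 transforms Y − b into Y − pⱼ. Next, j − i slides carry the vacancy along pⱼ, …, pᵢ. Each slide is legal because the ten cells surrounding its two cells are occupied. Finally, Lemma 9 in reverse transforms Y − pᵢ into Y − a. The event costs at most j − i + 8 moves.

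**Finishing.** After the last operation, extend the walk to the left end of I′, and then along I′. Each patch along I′ meets A, so connectivity is preserved. Let T′ be the union of these last 100 patches. Then A ∪ T′ = X′, and one of T, T′ contains the other. Since A ∪ T also has n cells, it equals X′.

**Counting moves.** Let *time t* be the moment when j becomes t, or the start if t ≤ 99. Consider an event with indices i, j that vacates a. The cell a lies outside D(pᵢ), …, D(pⱼ) and outside the head. Since time i, only cells in those sets have been added to A ∪ T or have changed their membership in A. Hence a has belonged to T∖A continuously since time i.

It follows that the events with i ≤ t ≤ j vacate distinct cells, all of which were in T∖A at time t. Their number is at most the load at time t. So the sum of j − i + 1 over all events is at most the sum of the loads over all t, which is O(γ+1). ∎

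### Executing the plan up to a constant factor

**Proposition 10.** Let X, X′ ⊆ R be configurations of n > KP squares with docks. Then O(W(X,X′) + P²) moves inside R transform X into X′.

*Proof.* By Lemma 8, it suffices to give a courier schedule. Root a spanning tree of X∖I. Let v be a deepest vertex with at least 3P proper descendants. It has at most 12P of them.

The courier walks to v and takes all its proper descendants in a depth-first traversal. The set E(R) is a union of at most two rectangles and has at most P cells. So some walk in R from v, of length at most 3P, visits all of E(R). The courier follows this walk, building where necessary, and returns to v. It then repeats the traversal, rebuilding missing cells, and stops as soon as its load is 100.

This costs O(P²). It produces a connected set S ⊇ E(R) of size n − 100 with |S △ X| = O(P). Obtain S′ from X′ in the same way. By (1), W(S,S′) ≤ W(X,X′) + O(P²).

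Now apply Proposition 5. To perform a transfer of length ℓ, the courier takes a, follows the track, builds b, and returns to the start of the track. Its load is at most 101, so this costs O(ℓ+1). By part (c), travel between transfers costs O(P²) in total. Travel to the first transfer, and to a common final position in S\*, costs O(n). Concatenate the schedule from X with the reverse of the schedule from X′. ∎

## 7. Proof of Theorem 1

If |R| − n ≤ KP, then W(C,C′) ≤ KP², and Proposition 10 proves the theorem. So assume

$$KP<n<|R|-KP. \tag{4}$$

### The coarse grid

Put m = 120. For z = (x,y) ∈ ℕ², define the *block*

$$[z]=(mx,\,my+1)+\{0,\dots,m-1\}^2 .$$

Write [Z] for the union of the blocks of a set Z. The set R̂ = {z : [z] ⊆ R} is again a union of two rectangles with a common lower left cell, and |R∖[R̂]| = O(P). Let d̂ and Ŵ be its king distance and matching cost.

Write n = m²N + r with 0 ≤ r < m². Let J be the first r cells of row 0, which meets no block. If Z ⊆ R̂ is connected, contains (0,0), and has N cells, then Z↑ = [Z] ∪ J is a configuration of n squares with a dock.

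**Lemma 11.** There is a connected set S ⊆ R̂ of size N that contains (0,0) and E(R̂) and satisfies W(C,S↑) = O(P²).

*Proof.* Order the blocks row by row. The distances between consecutive blocks sum to O(P²). List the squares of C ∩ [R̂] in block order. Cut the list into groups of m², discarding an incomplete last group. Assign each group to the block containing its last square.

Different groups get different blocks. Fewer than m² squares cross any gap in the block order. So the chosen blocks can be matched at cost O(P²) to a subset of C that omits O(P) squares.

Apply Lemma 4 in R̂ to the set of chosen blocks. On the fine grid this adds O(P²) to the matching cost.

Now add the connected set Γ formed by E(R̂) and the first column, bottom row and top row of R̂. The result is connected and has N ± O(P) cells. By (4) and the choice of K, we have |Γ| ≤ N ≤ |R̂|. Correct the size to N by adding adjacent cells, or by deleting cells at maximum graph distance from Γ. Inequality (1) completes the proof. ∎

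Let S and S′ be the sets obtained from C and C′. Proposition 10 transforms C into S↑, and C′ into S′↑, with O(P²) moves. We claim that

$$m^3\,\hat W(S,S')\le W(C,C')+O(P^2). \tag{5}$$

Define φ(x,y) = (max(⌊x/m⌋−1, 0), max(⌊y/m⌋−1, 0)). This maps R into R̂. Take every m-th cell of a king path, and its last cell, and apply φ. Consecutive images are at L∞-distance at most 1. Also φ(a) is within L∞-distance 1 of z whenever a ∈ [z]. Thus, for a ∈ [z] and a′ ∈ [z′],

$$\hat d(z,z')\le d(a,a')/m+3 .$$

An optimal bijection from S↑ to S′↑ that fixes J defines an m²-regular bipartite multigraph between S and S′. By König's theorem it splits into m² perfect matchings. Therefore

$$m^2\,\hat W(S,S')\le W(S^{\uparrow},S'^{\uparrow})/m+3n .$$

Lemma 11 and the triangle inequality give (5).

### Transport at unit cost

The coefficient 1 comes from the following observation. A pair of adjacent vacancies can take any king step through solid material in exactly two moves.

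Suppose that (0,0) and (1,0) are the only empty cells in [−3,3]². Up to reflection, the steps are:

| Step | Moves |
|---|---|
| (1,0) | slides (2,0)→(1,0), (1,0)→(0,0) |
| (0,1) | slides (0,1)→(0,0), (1,1)→(1,0) |
| (1,1) | convex transitions (1,1)→(0,0), (2,1)→(1,0) |

During each move, the stationary squares fill the 7×7 box except for three interior cells. They are therefore connected within the box, and the moves are legal.

**Lemma 12.** Consider a transfer of length ℓ from Z + a to Z + b in R̂, where (0,0) ∈ Z and |Z| = N − 1. Then m³ℓ + O(1) moves inside R transform (Z+a)↑ into (Z+b)↑.

*Proof.* Let the track run from u, a neighbor of a, to v, a neighbor of b. In the local coordinates of a block, call the cells (60,3), (61,3) its *domino*. Use the cells (10,60), …, (109,60) as its dock.

We empty [a] in order of decreasing distance from [u], and fill [b] in order of increasing distance from [v]. Both partial blocks then stay attached to [Z]. There are m²/2 rounds, each with three steps.

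1. A courier from the dock of [v] takes the domino of [v], builds the next two cells of [b], and returns.
2. The two vacancies travel to the domino of [u]. They make m equal king steps for each step of the track.
3. A courier from the dock of [u] takes the next two cells of [a], fills the domino of [u], and returns.

Steps 1 and 3 take O(1) moves by Lemma 8. Step 2 takes 2mℓ moves, provided that the 7×7 box centered at the left vacancy stays in [Z].

This is clear for straight steps of the track. For a diagonal step, use the local coordinates of the lower block. The centers are (60±k, 3+k) for 0 ≤ k ≤ 120, so the box stays in the 2×2 array of blocks spanned by the step. Only the block directly above the lower block can be missing from Z. Its cells satisfy both x − y < 0 and x + y ≥ 120. The cells of the box satisfy x − y ≥ 51 for the plus sign, and x + y ≤ 69 for the minus sign. So the box avoids that block.

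The total is (m²/2)(2mℓ + O(1)) = m³ℓ + O(1). ∎

Apply Proposition 5 to S and S′ in R̂. By part (b), Lemma 12 applies to every transfer. Execute the first sequence and then the reverse of the second. By part (a) and (5), this transforms S↑ into S′↑ with at most

$$m^3\bigl(\hat W(S,S')+O(P^2)\bigr)+O(|\hat R|)\le W(C,C')+O(P^2)$$

moves. All other phases took O(P²) moves.

Squares leave R only in Section 5, one at a time and only to adjacent cells. The construction uses minimum-cost bipartite matchings, graph searches and polynomially many local updates. This proves Theorem 1. ∎

## 8. Lower bounds

**Proof of Corollary 2.** (a) The map (x,y) ↦ (max(x−1,0), max(y−1,0)) sends every cell in or adjacent to R into R. It does not increase L∞-distances, and it displaces each cell by at most one king step. So a square that makes k moves in an in-place sequence ends at d-distance at most k+2 from its start. Every in-place sequence therefore has at least W − 2n moves.

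(b) In a rectangle, d is the L∞-distance. Each move is one king step, so OPT ≥ W.

(c) Choose a translation of C′ that minimizes the L∞ matching cost. If the two bounding boxes have disjoint ranges in some coordinate, moving them closer does not increase this cost. So it suffices to try the O(P²) translations for which the boxes intersect. The joint bounding box then has perimeter at most 2P, and the minimum matching cost is at most OPT. Apply Theorem 1. ∎

**Proof of Theorem 3.** Let ℓ = 8α and k ≥ 1. Form a comb from the horizontal segments

$$y=2\ell j,\qquad -2\ell^2\le x\le 4\ell^2k-2\ell^2,\qquad 0\le j<2k\ell,$$

joined by a vertical segment at their left ends. Take the t = k²ℓ *centers* (4ℓ²i, 4ℓj), for 0 ≤ i < k and 0 ≤ j < kℓ.

To form C, add the cell p + (0,1) to the comb for each center p. To form C′, add p + (0,2ℓ−1) instead. The bounding boxes agree, P ≤ 16kℓ², and W ≤ 2(ℓ−1)t.

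Fix a sequence of moves from C to C′ and take one center as the origin. We claim that at least ℓ(ℓ−1)/2 moves start in the tile |x| < 2ℓ², |y| < 2ℓ.

*Case 1: a cell z = (x,y) with |x| ≤ ℓ² and |y| = ℓ is occupied at some time.* Let f(c) = max(0, ℓ−1−‖c−z‖∞). The sum of f over C is zero. When z is occupied, the configuration is connected and has more than (2ℓ)² squares, so it has a square at each distance 0, …, ℓ−2 from z. The sum is then at least ℓ(ℓ−1)/2. A move changes the sum by at most 1, and only moves starting in the tile can change it.

*Case 2: no such cell is ever occupied.* Let f(x,y) = max(0, ℓ²−|x|) for |y| < ℓ, and f = 0 elsewhere. A move with one end in the support of f has both ends in the tile and in the strip |y| < ℓ. So it changes the sum of f by at most 1. The sums over C and C′ differ by ℓ².

This proves the claim. The tiles are disjoint, so OPT ≥ tℓ(ℓ−1)/2. Since αW ≤ tℓ(ℓ−1)/4, we obtain

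$$\mathrm{OPT}-\alpha W\ \ge\ \frac{t\ell(\ell-1)}4\ \ge\ \frac{k^2\ell^3}{8}\ =\ \Omega(P^2/\alpha).\qquad ∎$$
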